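# A smooth Enriques surface of degree 15 in P⁴

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

By a theorem of Ellingsrud and Peskine [EP], the smooth complex surfaces in P⁴ that are not of general type form finitely many families. Their degree is at most 52 [DS], but the known examples are much smaller.

Popescu [P1] constructed regular examples of degrees 12, 13 and 14, the last being a blown-up K3 surface. In the published literature known to me, 14 is still the largest degree of a regular surface not of general type. The examples of degree 15 found there are abelian or bielliptic [ADHPR], and Enriques surfaces appear only up to degree 13 [DES], [P2]. Lists of families are given in [DP] and [DS].

In this paper we construct a regular example of degree 15.

**Theorem.** *There exist smooth surfaces S ⊂ P⁴ with*
$$d=15,\qquad \pi=21,\qquad p_g=q=0,\qquad K^2=-19,$$
*which are Enriques surfaces blown up in 19 (possibly infinitely near) points.*

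The surface is linked by two quintics to a union of four planes and three quadrics. This union lies on only a pencil of quintics, so Bertini's theorem does not give smoothness. We pass instead to a symmetric configuration, whose residual surface has four explicit components, and study its deformations. No computer calculation is used. Whether a K3 surface of degree 15 exists, or a regular surface not of general type of larger degree, is not settled here.

Attaching four planes along conics and then linking by quintics is the idea of Popescu's K3 construction [P1, §3]. First-order smoothing along double curves goes back to Friedman [F]. The chains and cycles below are among the singularities studied in [CCFM].

## 1. Preliminaries

**Double point formula.** A smooth surface in P⁴ satisfies
$$d^2-10d-5HK-2K^2+12\chi=0.$$

**Linkage [PS].** Let a locally Cohen–Macaulay surface Z be linked to S by quintics F₁, F₂. Then S is locally Cohen–Macaulay and $\omega_S=(\mathcal I_Z/(F_1,F_2))(5)$. Moreover
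$$\pi(S)-\pi(Z)=3(d(S)-d(Z)),\qquad \chi(\mathcal O_S)=125-\chi(\mathcal O_Z(5)).$$
Linkage preserves flat families. Where $\mathcal I_Z=(u,u')$ and $F_i=R_iu+G_iu'$, the surface S is defined by F₁, F₂ and R₁G₂ − R₂G₁.

We also use that the branches of a Cohen–Macaulay surface at any point are connected through curves [H].

**Chains and cycles.** A *cycle* is the germ x₁y₁ = x₂y₂ = 0 in ℂ⁴. A *chain* is the union of three of its four planes. Both are Cohen–Macaulay.

Suppose two smooth surface germs meet transversally, and a third meets each of them in a smooth curve. Their union is a chain. Indeed, take the first two as coordinate planes and the curves as the x₁- and y₂-axes. The third is then a graph of functions divisible by x₁y₂, which a coordinate change removes. In the same way, a fourth germ through the other two axes gives a cycle. This argument works with parameters.

**Bordiga surfaces [DG].** Suppose ten distinct points of P² lie on no cubic and no four of them are collinear. Then the quartics through them embed the blow-up as a smooth sextic in P⁴.

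## 2. Four planes and three quadrics

Fix general constants α, c, and put β = 1 − α, κ = α + c/2, κ′ = β + c/2. On P⁴, with coordinates x, y, z, s, v, set
$$r=v+\beta s,\quad r'=v-\alpha s,\quad e=\alpha x^2+\beta y^2,\quad N=z^2+\alpha\beta s^2,\quad p=e-N,$$
$$g=e-z^2+rr'=p+v^2-(\alpha-\beta)vs,\qquad q=g+\tfrac c2(x^2+y^2-s^2).$$
For t = (a, b) in a small ball 𝔻 ⊂ ℂ² about 0, set
$$h=2v+ax+by,\qquad q_1=q+vs+axs,\qquad q_2=q-vs-bys .$$
Then q₁ − q₂ = hs. We have three smooth quadric surfaces
$$Q_0=\{h=q_1=0\},\qquad Q_1=\{x=q_1=0\},\qquad Q_2=\{y=q_2=0\},$$
of which only Q₀ depends on t.

Let 𝔊 be the group of order four that changes an even number of the signs of x, y, z. Let T be the plane x = z + r, y = z + r′. On T we have
$$s=x-y,\quad v=\alpha x+\beta y-z,\quad p=v(2z+v),$$
$$q_1=x(u_1+as),\qquad q_2=y(u_2-bs),\tag{2.1}$$
where u₁ = 2v + cy and u₂ = 2v + cx. Let $Z_t$ be the union of the three quadrics and the four 𝔊-translates of T.

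The construction is symmetric under (x, α, a) ↔ (y, β, b), s ↦ −s, which exchanges the indices 1 and 2.

**Lemma 2.1.** *The $Z_t$ form a flat family of locally Cohen–Macaulay surfaces with d = 10, π = 6, χ = −1.*

*Proof.* The quadric Q₀ meets Q₁ and Q₂ in smooth conics. By (2.1), each plane meets Q₁ and Q₂ in its lines x = 0 and y = 0. All other pairs of components meet transversally, as follows.

- Q₁ ∩ Q₂ consists of two points on Q₀ and the two points o± given by x = y = s = 0, z = ±v. Two of the planes pass through each of o±.
- The other four pairs of planes meet at points of Q₁ or Q₂.
- Each plane meets Q₀ in one point of Q₁ and one point of Q₂.

Thus o± are cycles and the other fourteen points are chains. There are seven rational components, and ten rational double curves of total degree 12. Hence π = 12 − 7 + 1 and χ = 7 − 10 + 2. ∎

**Lemma 2.2.** *The quintics containing $Z_t$ form a pencil that varies holomorphically with t.*

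*Proof.* The quintics containing the three quadrics are
$$F=hxyA+yq_1B+xq_2C+q_1q_2D,\tag{2.2}$$
with A, B, C quadratic and D linear. To see this, restrict to x = 0, where F is q₁ times a cubic in (y, q₂). What remains is x times an element of the ideal (hy, q₂) of Q₀ ∪ Q₂.

Restricting F/xy to the four planes maps the 50-dimensional space of tuples (A, B, C, D) to a space of dimension 40. We claim that this map is onto for t = 0.

The group 𝔊 permutes the planes simply transitively. So it suffices to show, for each character of F, that
$$\Lambda=2vA+u_1B+u_2C+u_1u_2D$$
runs through all cubics on T. The invariant quadrics restrict onto all quadrics on T. The other three eigenspaces are ⟨vx, sx, yz⟩, ⟨vy, sy, xz⟩ and ⟨vz, sz, xy⟩.

If F transforms like z, then A is arbitrary on T. Modulo v we obtain x²z, y²z, xys, xyz, which span the binary cubics.

If F transforms like x, then C is arbitrary on T. Modulo u₂ we have z = κx + βy and Λ = −c(xA + sB), where A and B both run through all binary quadrics. The case of y is symmetric.

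If F is invariant, we obtain x²s, y²s, xys, xyz modulo v. We also obtain v times each of
$$xy,\quad yu_1,\quad xu_2,\quad sz,\quad vz,\quad u_1u_2 .$$
These six quadrics are independent, because modulo the first three
$$sz=\kappa x^2-\kappa'y^2,\qquad vz=-v^2-\tfrac c2e,\qquad u_1u_2+4vz=-2c(\kappa x^2+\kappa'y^2).$$
This proves the claim.

The kernels therefore form a bundle of rank 10 over 𝔻. Eight independent tuples give F = 0: the five linear multiples of (s, −x, y, 0), together with (0, −q₂, 0, y), (0, 0, −q₁, x) and (q₁, −hx, 0, 0). So at most two independent quintics remain, and we now exhibit two for t = 0. ∎

Put m₁ = xz + yr and m₂ = yz + xr′. The table gives the tuples of two quintics F₁, F₂ at t = 0, and their derivatives in a.

| | A | B | C | D |
|---|---|---|---|---|
| F₁ | vy + cm₁/2 | vz | αvs − p | 0 |
| F₂ | vx + cm₂/2 | −βvs − p | vz | 0 |
| ∂ₐ, for F₁ | −vz/c − zs/2 − (2+c)xy/4 | −βvy/c | (1+β)vx/c + (xr′−yz)/2 | −(v/2+βs)/c |
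| ∂ₐ, for F₂ | (p−v²)/c + (x²+z²−r²)/2 | 0 | (xz−yr)/2 | −z/c |

Every row has the appropriate character, so it need only be checked on T, using (2.1). For the first two rows, Λ = 0 and xA + sB = mᵢu₂/2. For the last two, Λ = −mᵢu₂/2, which is the differentiated equation.

We extend F = (F₁, F₂) over 𝔻 with these derivatives in a, and with the symmetric ones in b. In §3 we show that F₁ and F₂ are coprime. Write 𝒵 ⊂ P⁴ × 𝔻 for the family of the $Z_t$, and 𝒮 for the linked family, with fibres $S_t$.

## 3. A reducible surface of degree 15

In this section t = 0. On the plane z = s = 0 the two quintics are x((2+c)v²y² − qe) and y((2+c)v²x² − qe), so they are coprime. Both contain the plane and the smooth quadric
$$\Pi=\{x=y=0\},\qquad Q=\{v=p=0\}.$$
To find the other components, put
$$W=2p+ce,\qquad \Theta=v\big(s(\alpha x^2-\beta y^2)-2xyz\big)-eq,$$
$$J=\begin{pmatrix}\alpha s&z\\ z&-\beta s\end{pmatrix},\qquad \binom{U_1}{U_2}=(vJ-pI)\binom xy .$$
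We have F₁ = q₂U₁ + 2v²y(zs + xy) + cvxym₁ and (xz + βys)(yz + αxs) = xyN + ezs. Together with their symmetric versions, these give
$$eF_i=vxy\,W m_i-\Theta U_i .\tag{3.1}$$

**Lemma 3.1.** *S₀ is the reduced union of Π, Q and two sextics Y₁, Y₂. The surface Y₂ is smooth, and Y₁ is smooth away from O = (0:0:0:0:1).*

*Proof.* Put $X,\bar X=\sqrt\alpha\,x\pm i\sqrt\beta\,y$ and $\zeta,\bar\zeta=z\pm i\sqrt\alpha\sqrt\beta\,s$. The bars are only notation. The quadric W = 0 is a cone with vertex O. It has a small resolution by a P²-bundle over (σ₀:σ₁), with fibre coordinates (v:w₀:w₁), given by
$$X=\rho w_0\sigma_0,\quad \bar X=\rho w_1\sigma_1,\quad \zeta=w_0\sigma_1,\quad\bar\zeta=w_1\sigma_0,\qquad \rho^2=\tfrac2{2+c}.$$
The quartic Θ cuts out the two planes w₀w₁ = 0 and the conic bundle
$$v(w_1\sigma_1^3-w_0\sigma_0^3)=2i\sqrt\alpha\sqrt\beta\,\sigma_0\sigma_1q .\tag{3.2}$$
Its image Y₁ has degree 6, and F vanishes on it by (3.1).

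Smoothness of (3.2) is an open condition, so we may check it for α = β = ½. With σ = σ₁/σ₀ and k = c/(2+c) − c, the fibres over σ ≠ 0, ∞ are
$$v^2+\tfrac c2(\zeta^2+\bar\zeta^2)+k\zeta\bar\zeta+iv(\sigma^2\bar\zeta-\sigma^{-2}\zeta)=0 .$$
The discriminant c(σ⁴ + σ⁻⁴) + 2(c² − k² + k) has simple roots for small c ≠ 0. The two remaining fibres are line pairs, and q ≠ 0 at their nodes. Hence (3.2) is smooth.

On a plane with coordinates ξ, η, θ, put
$$K=\kappa\xi^2+\kappa'\eta^2-\theta^2,\quad L_1=K-c\xi^2,\quad L_2=K-c\eta^2,\quad L_3=K-c\theta^2 .$$
Let Y₂ be the image of
$$(x,y,z,r,r')=\big(\eta\theta L_1,\ \xi\theta L_2,\ \xi\eta L_3,\ (\xi^2-\theta^2)K,\ (\eta^2-\theta^2)K\big).\tag{3.3}$$
These are five independent quartics through the four points (±1:±1:1) and the six points K = ξηθ = 0. No four of the ten points are collinear. The cubics through the six points are spanned by ξK, ηK, θK, ξηθ, and no nonzero one contains the other four. So Y₂ is a smooth Bordiga sextic.

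Put V = αξ² + βη² and V′ = βξ² + αη², and define Ω, Δ by
$$\Omega=K(L_1L_2+L_1L_3+L_2L_3)-L_1L_2L_3,\qquad c\Delta=\Omega-2KL_1L_2 .$$
Substitution of (3.3) gives
$$v=K(V-\theta^2),\qquad W=-V'\Omega,\qquad \Theta=-V'\theta^2KL_1L_2\Delta,$$
$$(m_1,m_2)=\theta\Delta\,(\xi,\eta),\qquad (U_1,U_2)=\xi\eta\theta(V-\theta^2)\Omega\,(\xi,\eta).\tag{3.4}$$
By (3.1), F vanishes on Y₂. Finally 10 + 1 + 2 + 6 + 6 = 25, so we have found all components of the complete intersection, each with multiplicity one. ∎

**Lemma 3.2.** *The singular locus of S₀ is the union of the following curves.*

| Components | Double curves |
|---|---|
| Π, Y₁ | the lines n₁, n₂ given by N = 0 |
| Π, Y₂ | the conic γ: g = 0, the image of θ = 0 |
| Q, Y₁ | the lines $\ell_1=\{v=X=\bar\zeta=0\}$ and $\ell_2=\{v=\bar X=\zeta=0\}$ |
| Q, Y₂ | the quartic Γ₀, the image of V = θ² |
| Y₁, Y₂ | the quartics Γ₁, Γ₂, the images of the two lines V′ = 0 |

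*With suitable numbering, these curves meet only at:*

- *O, a cycle with curves n₁, n₂, Γ₁, Γ₂;*
- *two points Pᵢ, cycles with curves nᵢ, ℓᵢ, Γ₀, γ;*
- *two points with three branches and curves nᵢ, Γᵢ, γ;*
- *the four points of Γ₀ ∩ (Γ₁ ∪ Γ₂), with three branches and two curves. We call these the corners.*

*Proof.* By connectedness in codimension one, every singular point lies on a double curve.

The fibres of (3.2) over σ₀σ₁ = 0 are nᵢ ∪ ℓᵢ. Since e vanishes on Π and on Q ∩ Y₁, equation (3.2) gives the first and third rows. The second row follows from (3.3).

The hyperplane v = 0 cuts Y₂ in the images of two conics. On K = 0 we have (x:y:z) = (ξ:η:θ), s = q = 0 and p = V − θ². On V = θ², after cancelling a common factor, we have
$$(x,y,z,s,v)=\big(-\eta\theta,\ \xi\theta,\ (\beta-\alpha)\xi\eta,\ \xi^2+\eta^2,\ 0\big),$$
$$p=0,\qquad e=\theta^2V',\qquad q=-\tfrac c2(\xi^2+\eta^2)V',\qquad (m_1,m_2)=\theta V'(\xi,\eta).\tag{3.5}$$
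Thus Q ∩ Y₂ = Γ₀.

The form Ω is coprime to θKL₁L₂Δ. Also V′Ω has multiplicity exactly two at the ten base points, so W contains no exceptional line of Y₂. The last row now follows from (3.4).

The conic γ is parametrized by (z, r, r′) = (ξη, ξ², η²), and on it v = V and N = VV′. Together with the other parametrizations, this gives the listed intersections on Π. The Pᵢ are the points v = N = 0.

Outside Π, two double curves can meet only on Q ∩ Y₁ ∩ Y₂. By (3.5) this leaves the corners, where xyz ≠ 0 and m₁ = m₂ = 0. On v = 0 we have
$$\sqrt\alpha\,m_1+i\sqrt\beta\,m_2=X\bar\zeta,\qquad \sqrt\alpha\,m_1-i\sqrt\beta\,m_2=\bar X\zeta .\tag{3.6}$$
Hence a corner satisfies $X=\zeta=0$ or $\bar X=\bar\zeta=0$, and lies on neither ℓᵢ.

At O and at Pᵢ, the quadratic part of F is that of qU. It defines a cycle of four planes; at Pᵢ this is because J has the distinct eigenvalues 0 and (α−β)s. The four branches are therefore smooth, and §1 applies. ∎

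## 4. A family of smooth Enriques surfaces of degree 15

**Proposition 4.1.** *$S_t$ is smooth for general t ∈ 𝔻.*

*Proof.* Suppose not. By Sard's theorem and properness, Sing 𝒮 then maps onto 𝔻. Take a general line ε ↦ ε(a, b), and let 𝒮′ be the family over it. Points of Sing 𝒮 over this line with ε ≠ 0 must accumulate at some point of Sing S₀. We exclude each possible limit point.

A point is excluded if 𝒮 is smooth there. It is also excluded if Sing 𝒮′ lies in the central fibre near it, since the neighbouring fibres are then smooth near it.

Along a double curve Γ, let λ be a nowhere zero vector with λ·dF = 0, where d is taken in the P⁴ directions. Put
$$\varphi_a=\lambda\cdot\partial_aF,\qquad \varphi_b=\lambda\cdot\partial_bF,\qquad \varphi=a\varphi_a+b\varphi_b .$$
These lie in the ideals of the components of $Z_t$ that do not move. They also vanish at smooth points of Z₀ on Q₀. Indeed, if F = q₁R + hG there, then λ·R = λ·G = 0.

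*Step 1: the plane Π.* On Π, the table in §2 gives the matrices
$$\Phi=(C\,|\,B)=NI+vJ,\qquad \Psi=-c\,(\partial_aD\,|\,\partial_bD)=J+\big(\tfrac v2-(\alpha-\beta)s\big)I .$$
Off Z₀, the total differential of F is q₂C dx + q₁B dy + q₁q₂ dD. So 𝒮 is smooth wherever (Φ|Ψ) has rank two.

The same criterion holds where q₁ = 0 ≠ q₂. The vector C = (N + αvs, vz) vanishes only where v = N = 0, z = s = 0 or z = r = 0, and q₁ ≠ 0 at those points. Thus 𝒮 is locally defined by a quintic with differential a nonzero multiple of dx, together with det(q₂C + hyA, yB + q₂D). The criterion follows by differentiating. The case q₂ = 0 ≠ q₁ is symmetric. Of the four points q₁ = q₂ = 0, only o± lie on double curves.

We have det Φ = −Ng. On γ,
$$\Phi=V\begin{pmatrix}\xi^2&\xi\eta\\ \xi\eta&\eta^2\end{pmatrix},\qquad (\eta,-\xi)\Psi=\tfrac V2(-\eta,\xi).\tag{4.1}$$
On nᵢ the vector λ spans ker J, so λΨ = (v/2 − (α−β)s)λ. At O the matrix Ψ is a nonzero scalar. Hence only o±, the Pᵢ, and the points v = 2(α−β)s of the nᵢ remain.

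The last-named points lie off Z₀, and det Φ vanishes simply there. So S₀ has normal crossings, and φ has a simple zero along nᵢ. Therefore 𝒮′ has an ordinary double point.

By symmetry we treat only o₋, where z = −v. Use the local coordinates x, y, q₁, q₂. For t = 0, the quadratic part of F₁ is v²(xq₂ − yq₁), and that of F₁ + F₂ is zero. The ideal of 𝒵 is generated by F₁ and a function n with quadratic part q₁q₂ − 4v²xy. Write F₁ + F₂ = kF₁ + fn, so that 𝒮 = {F₁ = f = 0}. Differentiating in a and restricting to Π gives
$$\partial_af(o_-)=-(v/2+z)/c\ne0 .$$
Thus f = 0 eliminates ε. Since F₁ is singular at o₋ for all ε, the threefold 𝒮′ again has an ordinary double point.

*Step 2: the curves Γ₀, Γ₁, Γ₂.* Let Γ be one of these. We claim that, off Π, it meets Z₀ only in smooth points of Z₀, and that $\varphi_a,\varphi_b$ generate $\mathcal I_{Z_0}\mathcal O_\Gamma$.

On Y₂ we have x − z − r = (θ−ξ)τ and y − z − r′ = (θ−η)τ, where
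$$\tau=K(\xi+\eta+\theta)+c\xi\eta\theta .$$

On Γ₁ or Γ₂, fix ξ, η and use θ as coordinate; here V = ξ² + η². By (3.1) and (3.4), we may take the constant vector λ = (η, −ξ). Then $\varphi_a$ has degree 20, and it is nonzero at O by Step 1.

The four planes account for twelve zeros, counted with multiplicity, namely those of τ and its translates. Eight more zeros lie at
$$K=0,\qquad K=c\xi^2,\qquad K=c\eta^2,\qquad K=cV/2 .$$
These points lie on Q₀, Q₁, Q₂, Q₀ respectively. For the middle two, use Θ = −βy²q₁ on x = 0, and its symmetric version. The values of τ at these points are
$$c\xi\eta\theta,\qquad c\xi(\xi+\eta)(\xi+\theta),\qquad c\eta(\xi+\eta)(\eta+\theta),\qquad \tfrac c2\theta(\xi+\eta)(\xi+\eta+\theta).$$
For small c ≠ 0, all eight points have θ² close to ξ² + η². Hence, for general c, they are distinct and lie on none of the planes. The planes meet one another only on Q₁ ∪ Q₂, and τ ≠ 0 at θ = 0 and at O. We have found all twenty zeros, and the claim follows for Γ₁ and Γ₂.

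On v = 0 we have F = −pq(x, y). So on Γ₀ we take λ = (ξ, η), and $\varphi_a,\varphi_b$ have degree 22.

By (3.5), Q₀ cuts Γ₀ in eight distinct points, all with xy ≠ 0. The singular points of Z₀ in v = 0 lie on Q₀ ∩ {xy = 0}, so Γ₀ avoids them. Each plane cuts Γ₀ in a divisor of degree 3, since τ passes through three of the four base points on the conic V = θ².

Removing these twenty zeros leaves two linear forms in ξ, η, θ. They are eigenvectors of 𝔊 with different characters. Both are nonzero, because at θ = 0 the vector λΨ is a nonzero multiple of (ξ, η). So they are two different coordinates, and have no common zero on the conic. This proves the claim.

Now take a point of Γ which is neither on Π nor a corner. The complete intersection has multiplicity at most three there, so one of the quintics is smooth at it. On the total space of that quintic, the other one factors as uf, where u defines 𝒵 and f defines 𝒮. Differentiate along lifts of $\partial_a$ and $\partial_b$. On Γ this gives $\varphi_a=u\,\partial_af$ and $\varphi_b=u\,\partial_bf$, up to a unit. By the claim df ≠ 0, so 𝒮 is smooth.

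*Step 3: the corners.* Say X = ζ = 0. Write F = q₁R + hG, and consider
$$\widetilde{\mathcal S}=\{\tilde qR+\tilde hG=0\}$$
in the blow-up of 𝒵, whose fibre coordinates are $(\tilde q:\tilde h)$. It maps onto 𝒮, isomorphically outside the locus R = G = 0 of 𝒵.

Change the basis of the pencil as in (3.6). For t = 0 we then have, on Q₀,
$$R=-p\,(X,\bar X),\qquad G\equiv\tfrac c2xy\,(X\bar\zeta,\bar X\zeta)\pmod p,\qquad p=X\bar X-\zeta\bar\zeta .$$
The line v = X = ζ = 0 meets Q₀ in two distinct points, so X, ζ are local coordinates on Q₀.

The Jacobian determinant of $\tilde qR+\tilde hG$ in these coordinates is a binary quadric divisible by $\tilde h$. Its coefficient of $\tilde q\tilde h$ is $\frac c2xy\bar X\bar\zeta^2\neq0$. So the Jacobian has rank two along the exceptional fibre, except at two points where it has rank one.

These two points are where the strict transforms of Γ₀ and Γᵢ meet the fibre. They are different because Γ₀ lies in v = 0, while Γᵢ is transversal to it. At each of them, Step 2 shows that $\varphi_a$ or $\varphi_b$, divided by the equation of the exceptional divisor, is nonzero. Hence $\widetilde{\mathcal S}$ is smooth along the fibre.

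Near the corner, Sing 𝒮 therefore lies in 𝒵 ∩ {R = 0}. The function $\bar XR_1-XR_2$ on 𝒵 vanishes for t = 0. Its t-derivative is nonzero, by the assertion just made for Γ₀. Over our general line it is thus ε times a unit. This excludes the corner.

*Step 4: the lines ℓᵢ and the points Pᵢ.* Write ℓ = ℓᵢ and P = Pᵢ. The ratio x : y is constant on ℓ. So λ is constant, and the quintic $F_\lambda=\lambda\cdot F$ is singular along ℓ.

The line meets Q₀ twice. It also meets every plane, since $\bar\zeta=(\sqrt\alpha-i\sqrt\beta)X$ on T ∩ {v = 0}, and similarly for ζ. These are six distinct smooth points of Z₀. As φ has degree five, it vanishes identically on ℓ, and we must go to second order.

Near P, write 𝒮′ as
$$x_1y_1=\varepsilon f_1,\qquad x_2y_2=\varepsilon f_2 .$$
Since λΨ(P) = 0, the vector λ is an eigenvector of J with eigenvalue (α−β)s. So the quadratic part of $F_\lambda$ is proportional to that of g·(λ₁x + λ₂y). We may therefore assume that it is x₂y₂, that ℓ is the y₁-axis, and that γ is the x₁-axis.

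On these axes f₂ equals φ up to a unit. Hence f₂ vanishes on ℓ, and by (4.1) it has a simple zero on γ. Since Ψ(P) ≠ 0, the function f₁ is a unit. Eliminate ε and apply the Morse lemma to x₂, y₂. The threefold 𝒮′ becomes
$$x_2y_2=(\text{unit})\,x_1^2y_1,\qquad \varepsilon=(\text{unit})\,x_1y_1 .\tag{4.2}$$
Its singular locus lies in ε = 0, which excludes P.

Along ℓ∖{P}, the branches Q and Y₁ cross normally. For ℓ₁, say, (3.2) shows that the ideal (v, p) restricts on Y₁ to σ₀·(q, w₀). This is (σ₀), because α ≠ β.

At a point of ℓ∖{P} off Z₀, restrict the quadratic part of $F_\lambda$ to the Zariski tangent space of 𝒮′, modulo the direction of ℓ. This is a ternary form which is nondegenerate on ε = 0. Let ψ be its critical value on the affine plane ε = 1. The form is nondegenerate exactly when ψ ≠ 0.

At the six points of Z₀, factor $F_\lambda=uf$ as in Step 2. Then ψ = uψ′, where ψ′ is defined from f in the same way. Thus ψ is a holomorphic section of $\mathcal O_\ell(5)$ on ℓ∖{P} that vanishes at these six points.

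By (4.2), ψ = (unit)/y₁ near P. A section of $\mathcal O_\ell(5)$ with one simple pole has exactly six zeros. So these zeros are simple, and there are no others. Consequently 𝒮′ has transversal ordinary double points all along ℓ∖{P}, and its singular locus there is ℓ. This excludes the last points. ∎

**Proposition 4.2.** *For general t ∈ 𝔻, the surface $S=S_t$ has the invariants stated in the Theorem, and its minimal model is an Enriques surface.*

*Proof.* Any two surfaces in P⁴ meet, so the smooth surface S is connected. Linkage and Lemmas 2.1 and 2.2 give d = 15, π = 21, χ = 1 and $p_g=0$. Hence S is regular and $HK_S=25$. The double point formula gives $K_S^2=-19$.

*A double cover.* Take two copies of the normalization of each component of S₀. Glue them along the double curves, exchanging the copies along n₂, ℓ₂, Γ₂ and nowhere else. By Lemma 3.2, every closed circuit of branches at a point involves zero or two exchanges. So we obtain an unramified double cover of S₀. It is connected, because the gluings along n₁ and n₂ differ.

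The cover extends to a neighbourhood of S₀ in 𝒮. It is reduced and connected over t = 0, so it stays connected by semicontinuity of h⁰(𝒪). Thus S carries a nontrivial 2-torsion class δ. In particular S is not rational. Being regular, it has nonnegative Kodaira dimension.

*Four exceptional conics.* Let T′ be the mirror image of T under z ↦ −z. It meets three of the four planes in the lines xyz = 0. It meets the fourth at the point (x:y:z) = (1:1:−1). So every quintic containing $Z_t$ restricts on T′ to xyz times a quadric. For t = 0,
$$F_1|_{T'}=2xyz\cdot v(2v+cx+cy).$$
Let E be the reduced conic obtained in this way from F₁ for small t.

The line x = 0 of T′ is a double line of $Z_t$, lying on Q₁ and on a plane. Along it, the differential of any quintic containing $Z_t$ is a section of
$$\ker\big(\mathcal O(4)^3\to\mathcal O(5)\oplus\mathcal O(4)\big)=\mathcal O(3).$$
This section vanishes at the three chain or cycle points on the line, so it is unique up to a scalar. The same holds on the line y = 0.

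Choose a nonzero quintic of the pencil whose residual quadric on T′ vanishes at x = y = 0, a point not on E. That quadric vanishes on both lines and at (1:1:−1), hence is zero. So the whole pencil contains E, and E ⊂ S.

The conic E meets x = 0 at two points. One is the chain point on Q₀. At the other, dF₁ is nonzero and vanishes on T′. At both, the tangent space of $Z_t$ contains T′, so each contributes at least 2 to the length of $E\cap Z_t$. The same holds on y = 0. The line z = 0 contributes 2, and the fourth plane contributes 1. From $\omega_S=(\mathcal I_{Z_t}/(F_1,F_2))(5)$ we get
$$K_SE\le 10-11=-1 .$$
So E is a (−1)-conic, or a (−1)-line together with a (−2)-line. In either case it is the total transform of a blown-up point. The four translates of T′ give four distinct such conics.

*The minimal model.* Let f: S → M be the map to the minimal model. It consists of $n=19+K_M^2\ge19$ blow-ups. Four of the exceptional divisors have degree 2, so
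$$0\le H\cdot f^*K_M\le 25-(n+4)\le2 .$$
The Hodge index theorem gives $15K_M^2\le4$. Hence $K_M^2=0$ and n = 19.

The class δ descends to M, and Riemann–Roch gives an effective divisor $D\in|K_M+\delta|$. If D were nonzero, f\*D would be a curve in P⁴ of degree at most 2 and arithmetic genus 1, which is impossible. So $K_M$ is a nontrivial 2-torsion class, and M is an Enriques surface. This proves the Proposition and the Theorem. ∎
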